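# Flat-Band Period Doubling and Laminar-Length Laws in Inhomogeneous Coupled Map Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of purely spatial intermittency near two bifurcation points of the logistic lattice with alternating map parameters. The points have co-dimension two, and at each of them an entire band of multipliers equals $-1$. One lies at finite coupling in the interior of the parameter plane. In an open wedge at each point we determine the global dynamics for every lattice size. Every arrangement of two laminar phases is realised by a stable state of temporal period two. A ring of $2N$ sites has exactly $2^{N-1}$ stable cycles, and they attract almost every initial condition. Independent random initial values give an exponential tail for the frozen laminar lengths, although stable ensembles exist with every exponent $\zeta>2$. In one of the wedges we prove that the infinite lattice freezes exponentially fast, and that laminar lengths collected over the whole evolution have exponent exactly $2$.

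---

The statistics of temporal intermittency can be calculated from the bifurcation that produces it [1]. For extended systems, most of what is known comes from simulations of coupled map lattices [2]. Sharma and Gupte [3] simulated a lattice of logistic maps whose parameter alternates from site to site. They found states that are periodic in time but consist of laminar stretches and bursts in space. They attributed these states to bifurcations of co-dimension two and fitted power laws $P(l)\sim l^{-\zeta}$ to the laminar lengths. Later simulations gave $\zeta\approx1.1$ for spatial intermittency and $\zeta\approx2.0$ in a spatio-temporal regime [4]. The value $1.1$ was also found for circle maps and was proposed to define a universality class [5].

Frozen random patterns were observed earlier by Kaneko [6]. Rigorous results on such patterns concern weakly coupled bistable units [7]. For the Nagumo lattice with small diffusion, Hesoun, Stehlík and Volek [8] recently coded the stationary states by three symbols and determined their stability. Our coding is of that type. Here, however, the bistability is created by a bifurcation of the coupled system, and we also determine which states are reached, with what statistics, and (in one wedge) how fast. The mechanism is a flat band, a notion familiar from wave lattices [9]. We know of no earlier proof of spatial intermittency, or of a laminar-length law, for the model of [3].

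The model is

$$x_i^{t+1}=(1-\epsilon)f_i(x_i^t)+\frac{\epsilon}{2}\left[f_{i-1}(x_{i-1}^t)+f_{i+1}(x_{i+1}^t)\right],\qquad f_i(x)=\mu_ix(1-x),\tag{1}$$

with $x_i\in[0,1]$, $\mu_i=4$ for even $i$, and $\mu_i=4-\gamma$ for odd $i$. The lattice is $\mathbb Z$ or a ring of $2N$ sites. Cell $n$ consists of sites $2n$ and $2n+1$. We write $T$ for the map (1). A state is *admissible* if its even-site values are bounded away from $0$ and $1$.

The analysis of [3] starts from synchronised fixed points. A constant state must satisfy $x=(4-\gamma\epsilon)x(1-x)$ at even sites and $x=(4-\gamma+\gamma\epsilon)x(1-x)$ at odd sites. For $x\neq0$ this requires $\gamma(1-2\epsilon)=0$. We therefore allow different values on the two sublattices. If the slopes of the local maps there are $f'_e$ and $f'_o$, the $2\times2$ block reduction used in [3] gives

$$\left[\Lambda-(1-\epsilon)f'_e\right]\left[\Lambda-(1-\epsilon)f'_o\right]=\epsilon^2f'_ef'_o\cos^2(\theta/2)$$

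for the multipliers $\Lambda$ at wave number $\theta$. The two conditions $f'_o=0$ and $(1-\epsilon)f'_e=-1$ make the multipliers equal to $-1$ and $0$ for *every* $\theta$. This cannot happen at a synchronised fixed point of a homogeneous lattice with $\epsilon>0$, where the multipliers are $f'(x)(1-\epsilon+\epsilon\cos k)$.

To locate such points, put

$$r=4(1-\epsilon),\quad c=4\epsilon,\quad s=(1-\epsilon)(4-\gamma),\quad Q=c/r^2,$$

$$w_n=r\left(x_{2n}-\tfrac12\right)-\tfrac12,\qquad Y_n=x_{2n+1}-\tfrac12 .$$

Let $(Au)_n=(u_n+u_{n+1})/2$ and $(A^*u)_n=(u_{n-1}+u_n)/2$. Products of sequences are taken cell by cell, and from now on a prime denotes one time step. Then (1) reads

$$w'=\sigma-w-w^2-csA^*(Y^2),\qquad Y'=\beta-sY^2-QA(w+w^2),$$

where $4\sigma=r^2-2r-3+cs$ and $4\beta=s+c-2-Q$.

The first point, $\Pi_1$, is given by $\sigma=\beta=0$, that is,

$$s=r-2+Q,\qquad 2r^3-5r^2-4r+8=0 .$$

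We take the root $r\in(2.690,2.691)$, so that $(\epsilon,\gamma)\approx(0.327,2.704)$. Here the odd sites sit at the maximum of their map. The second point, $\Pi_2$, is given by $\sigma=s=0$, that is, $(\epsilon,\gamma)=(1/4,4)$, where $\beta=-5/18$. Table 1 lists both. Near either point,

$$2.69<r<3.01,\quad c<1.311,\quad s<0.873,\quad Q<0.182,\quad \lambda:=csQ^2<0.04 .\tag{2}$$

Let $Y_*$ be the root of $Y_*=\beta-sY_*^2$ near $\beta$. Set $v=Y-Y_*$, $\kappa=2sY_*$, $\alpha=\sigma-csY_*^2$ and $G(v)=\kappa v+sv^2$. The lattice equations become, without approximation,

$$w'=\alpha-w-w^2-e,\qquad v'=-G(v)-QA(w+w^2),\qquad e:=cA^*G(v).\tag{3}$$

Two steps give

$$w''=w+w^2-w'^2+e-e' .\tag{4}$$

Both $\alpha$ and $\kappa$ vanish at $\Pi_1$ and $\Pi_2$, and they are local coordinates in the parameter plane. Indeed, the Jacobian of $(r,s)\mapsto(\alpha,\kappa)$ is $\frac s8[2r-2-s+c(1+(r-8)/r^3)]>0$ at $\Pi_1$ and $-5/9$ at $\Pi_2$. Near $\Pi_j$ we define the open wedge

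$$W_j:\qquad \alpha=h^2,\quad 0<h<h_0,\quad |\kappa|<h^2/10,\quad \gamma<4 .$$

We also set $J_0=[-\frac14,\frac14]$, $J_+=[0.85,1.1]$ and $J_-=-J_+$.

**Theorem 1.** *There are $h_0>0$ and an integer $D$ such that the following hold throughout $W_1\cup W_2$, on $\mathbb Z$ and on every ring.*

*(a) For each sequence $S$ of symbols $-,0,+$ there is exactly one admissible state $X^S$ with $T^2X^S=X^S$ and $w_n/h\in J_{S_n}$ for all $n$. Moreover $TX^S=X^{-S}$.*

*(b) Every admissible orbit converges site by site, along even times, to some $X^S$.*

*(c) $X^S$ is exponentially stable in the supremum norm if $S$ contains no $0$. Otherwise it is linearly unstable.*

*(d) If two sequences agree within $jD$ cells of $n$, the corresponding values of $w_n/h$ differ by at most $2.2\,(0.53)^j$.*

*(e) A ring of $2N$ sites has exactly $2^{N-1}$ stable cycles. All have period two, and their basins together have full Lebesgue measure.*

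By (d), a long run of $+$ or of $-$ is a laminar stretch of spatial period two. A change of sign is a localised burst, and the bursts can be placed at will. The proof needs two lemmas. The first shows that at the tip of each wedge there is only one attractor.

**Lemma 1.** *Let $K$ be the set of states with $0.46\le x_{2n}\le0.78$ for all $n$. For parameters near $\Pi_j$, $TK\subset K$, and every admissible orbit enters $K$. The entry time is bounded in terms of the initial distance of the even sites from $0$ and $1$. At $\Pi_j$ itself, $T^t$ converges uniformly on $K$ to the fixed point $w=v=0$.*

*Proof.* At even sites,

$$2.69\,x(1-x)\le x'\le (r+cs/r)/4<0.78 .$$

The left side is at least $1.45x$ on $[0,0.46]$ and exceeds $0.46$ on $[0.46,0.78]$. This proves the statements about $K$.

Now let $\alpha=\kappa=0$, so that $e=csA^*(v^2)\ge0$. We work on $\mathbb Z$, since ring states are periodic states. The set $\Omega=\bigcap_tT^tK$ is compact in the product topology, and $T\Omega=\Omega$. On $\Omega$ we have $-1<w\le\frac14$. Taking suprema over all cells and all states in $\Omega$, put

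$$a=\max(0,\sup w),\qquad U=\sup|w+w^2|\le\tfrac5{16},\qquad V=\sup|v| .$$

By (3), $V\le sV^2+QU$. We have $V\le\frac12$ at $\Pi_1$ and $s=0$ at $\Pi_2$, so $sV\le0.44$. Hence $V\le0.102$, then $sV<0.09$, and finally $V\le0.2U$. It follows that

$$0\le e\le0.046U^2\le0.015U,\qquad |w|\le1.015U,\qquad w\ge-(a+a^2)-0.015U .$$

Since $|w+w^2|\le|w|$ for $-1<w<0$, we obtain $U\le a+a^2+0.015U$. Thus $U\le1.27a$.

Equation (3) also gives

$$v'+v''=-s(v^2+v'^2)-QA(w'^2-e),$$

which has modulus at most $0.26U^2$. Since $T\Omega=\Omega$, the same bound holds for $v+v'$. Therefore

$$|e-e'|\le cs\cdot2V\cdot0.26U^2\le0.12U^3\le a^3/4 .$$

If $w\le0$, then $w+w^2-w'^2\le0$. If $0\le w\le a$, then $|w'|\ge w+w^2$, so $w+w^2-w'^2\le w-2w^3\le a-2a^3$. By (4), $w''\le a-\frac74a^3$ throughout $\Omega$. This forces $a=0$, hence $U=0$ and $w=v=0$.

So $\Omega$ is a single point. The nested compact sets $T^tK$ shrink to it in each coordinate. They are invariant under cell translations, so the convergence is uniform. ∎

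The second lemma is a normal form that holds uniformly in the lattice size. Write $m=Aw$ and replace $v$ by

$$\xi=v-Qm+Qh^2+sQ^2(1-cQAA^*)(m^2).$$

For a scale $a\ge h$, put $w=az$ and $\xi=a^{5/2}\omega$. Let $B_a$ be the box where $|z_n|\le1.1$ and $|\omega_n|\le1$ for all $n$.

**Lemma 2.** *There is $a_0>0$ such that, in either wedge and for $h\le a\le a_0$, the map $T^2$ on $B_a$ has the form*

$$z''=z+2a^2\left[(h/a)^2z-z^3+\mathcal R(z,\omega)\right],\qquad\omega''=\mathcal W(z,\omega).\tag{5}$$

*In the supremum norm, $\|\mathcal R\|\le0.2$, $\operatorname{Lip}\mathcal R\le0.42$, $\|\mathcal W\|\le\frac14$ and $\operatorname{Lip}\mathcal W\le\frac14$. Both $\mathcal R_n$ and $\mathcal W_n$ depend only on cells within a fixed distance $D$ of $n$.*

*If $h_0$ is small enough, every admissible orbit lies in $B_h$ at all times $t\ge t_0$. Here $t_0$ depends only on the parameters and on the initial distance of the even sites from $0$ and $1$.*

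*Proof.* From (3), $v'=QAw'-Qh^2-(1-cQAA^*)G(v)$. Hence

$$\xi'=(1-cQAA^*)\left[sQ^2(Aw')^2-G(v)\right].\tag{6}$$

Give $w$ and $h$ weight 1, $\kappa$ weight 2, and $\xi$ weight 3. Let $O_k$ denote a polynomial in $h$, $\kappa$ and the coordinates of boundedly many neighbouring cells, with bounded coefficients and all monomials of weight at least $k$. Then

$$G(v)=sQ^2m^2+O_3,\qquad w'=-w+M+O_3,\qquad M:=h^2-w^2-\lambda A^*(m^2).$$

By (6), $\xi'$ and $\xi''$ are $O_3$. The variable $\xi$ enters $w'$ and $\xi'$ only through $G(v)$, and hence only in monomials of weight at least 4. The definition of $\xi$ now gives

$$v-v'=2Qm+O_2,\qquad v+v'=-QZ+O_3,$$

$$Z:=h^2+A(w^2)+2sQm^2-\lambda AA^*(m^2).$$

In (4) we substitute $w^2-w'^2=2wM+O_4$ and $e-e'=cA^*[(v-v')(\kappa+s(v+v'))]$. The result is

$$w''=w+2(h^2w-w^3+R)+O_4,\qquad R=cQ\kappa A^*m-\lambda wA^*(m^2)-\lambda A^*(mZ).$$

The operators $A$ and $A^*$ have norm one. By (2), $cQ<0.24$ and $2+2sQ+\lambda<2.36$. On $B_a$, therefore,

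$$\|R/a^3\|\le0.024(1.1)+0.04\left[1.1+2.36(1.1)^3\right]<0.197,$$

$$\operatorname{Lip}_z(R/a^3)\le0.024+0.04\left[1+7.08(1.1)^2\right]<0.41 .$$

After rescaling, a monomial of weight at least 4 has a coefficient $O(a^{7/2})$. The monomials of weight 3 in $\xi''$ do not contain $\xi$, so their coefficients are $O(a^3)$. Thus $\mathcal R-R/a^3$ and $\mathcal W$ are local polynomials with coefficients $O(a^{1/2})$. This proves (5) and its bounds for small $a_0$.

For small $a_0$, the function $z+2a^2[(h/a)^2z-z^3]$ is odd and increasing on $[-1.1,1.1]$. Hence

$$|z_n''|\le1.1+2a^2(1.1-1.331+0.2)=1.1-0.062a^2 .$$

So $T^2B_a\subset B_{\bar a}$, where $\bar a=\max\{h,\,a(1-0.05a^2)\}$. Finitely many steps therefore take $B_{a_0}$ into $B_h$.

By Lemma 1 and continuity in the parameters, some fixed iterate of $T$ maps $K$ into $B_{a_0}$ when $h_0$ is small. Since $TK\subset K$, we get $T^tK\subset B_h$ for all large $t$. ∎

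*Proof of Theorem 1.* Take $a=h$ in (5), and write $F=T^2$, $B=B_h$ and $\Delta=2h^2$.

On $[\frac14,0.85]$ we have $z-z^3>0.23$. So a coordinate with $\frac14\le|z_n|\le0.85$ moves outwards by at least $0.03\Delta$ under $F$, whatever the other cells do. A coordinate in $J_\pm$ stays there, and its image is at distance at least $0.03\Delta$ from the end points. We then call the cell *locked*. Each cell either remains in $J_0$ forever or is locked within $20/\Delta+1$ steps of leaving $J_0$.

Compare two states of $B$ whose coordinates $z_n$ lie in the same one of the three intervals. Let $\partial$ denote their difference, and let $E_n$ be the largest coordinate difference within distance $D$ of $n$. The derivative of $z-z^3$ exceeds $0.8$ on $J_0$ and is below $-0.8$ on $J_\pm$. Hence

$$|\partial\omega_n''|\le E_n/4,\qquad|\partial z_n''|\le(1-0.38\Delta)E_n\quad\text{on }J_\pm,\tag{7}$$

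$$|\partial z_n''|\ge(1+0.8\Delta)|\partial z_n|-0.42\Delta E_n\quad\text{on }J_0.\tag{8}$$

Let $B^S\subset B$ be the set where $z_n\in J_{S_n}$ for all $n$. Modify $F$ by reversing the sign of the square bracket in (5) at the cells with $S_n=0$. The modified map has the same fixed points as $F$. It sends $B^S$ into itself and contracts by the factor $1-0.38\Delta$. So $F$ has a unique fixed point $X^S$ in $B^S$.

Consider any two-sided $F$-orbit in $B^S$, and let $E$ be its supremum distance from $X^S$ over all times. By (7) and (8),

$$E\le\max\left\{1-0.38\Delta,\ \frac{1+0.42\Delta}{1+0.8\Delta}\right\}E,$$

so $E=0$. Along an admissible orbit each $z_n$ eventually stays in one interval $J_{S_n}$. Its limit set under $F$, in the product topology, consists of two-sided orbits in $B^S$ and therefore equals $\{X^S\}$. This proves (b) and the uniqueness in (a). The state $TX^S$ is admissible and fixed by $F$, and $z'=-z+O(h)$. Hence $TX^S=X^{-S}$.

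If $S$ contains no $0$, then $X^S$ is an interior point of $B^S$, and (7) gives exponential stability. Otherwise, consider a difference whose norm equals $\sup\{|\partial z_n|:S_n=0\}$. By (7) and (8), this property persists and the norm grows by at least $1+0.38\Delta$ per step, as long as both orbits stay in $B^S$. The same estimates hold for tangent vectors. This proves (c).

For two fixed points with the same symbol at $n$, (5) gives $0.8|\partial z_n|\le0.42E_n$ and $|\partial\omega_n|\le E_n/4$. Iterating proves (d).

On a ring, suppose $S_n=0$. By the growth estimate, the set of states that stay in $B^S$ forever meets each line parallel to the $z_n$ axis at most once. It is therefore a null set. Since $\epsilon<\frac12$ and $\gamma<4$, the polynomial map $T$ has nonzero Jacobian almost everywhere, so preimages of null sets are null. Thus almost every orbit converges to one of the $2^N$ states with no $0$. These pair into $2^{N-1}$ cycles, which proves (e). ∎

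We turn to laminar lengths on the infinite lattice. Given a translation-invariant random set of burst cells, let $q(l)$ be the probability that cells $0$ and $l$ are consecutive bursts. The burst density is $\rho=\sum_lq(l)$, and the laminar-length distribution is $P(l)=q(l)/\rho$. Decomposing according to the last burst in a window gives the identity behind Kac's recurrence formula [10]:

$$\sum_l\min(l,L)\,q(l)=\operatorname{Prob}\{\text{a given window of }L\text{ cells contains a burst}\}.\tag{9}$$

In particular $\sum_l lP(l)\le1/\rho$. An exponent $\zeta\le2$ therefore cannot describe the tail of a single translation-invariant ensemble, at any parameter values. For a frozen state, a fitted value such as $1.1$ can hold only over a finite range.

By *random initial conditions* we mean independent values, uniform on $[\eta,1-\eta]$, for any fixed $0<\eta<\frac15$. Cell $n$ is a *spatial burst* if $|x_{2n+2}-x_{2n}|>\delta$, where $\delta>0$ is a chosen accuracy. Below, $C$ denotes positive constants that may depend on the parameters, $\eta$ and $\delta$. The symbol $\asymp$ means that the ratio lies between two such constants.

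For random initial conditions, a frozen power law requires slow relaxation in time. The following statement holds for all $\epsilon$ and $\gamma$, including the values simulated in [3,4].

**Proposition.** *Start from random initial conditions. Suppose that, along the multiples of some period, the spatial bursts converge to a set of density $\rho>0$. Suppose also that the status of a cell at time $t$ differs from its final status with probability $O(t^{-\vartheta})$, where $\vartheta>0$. If the limit satisfies $\sum_{k\ge l}P(k)\asymp l^{1-\zeta}$, then $\zeta\ge2+\vartheta$. In particular, exponentially fast freezing excludes every such power law.*

*Proof.* A window of $L$ cells is finally free of bursts with probability at least $\sum_{l>L}(l-L)q(l)\ge L^{2-\zeta}/C$.

Take $t\asymp L/(\log L)^2$, and choose $k\asymp(\log L)^2$ cells in the window, spaced $t+2$ apart. Their statuses at time $t$ are independent. By Hoeffding's inequality, at least $\rho k/2$ of them are bursts, except with probability $e^{-k/C}$. By Markov's inequality, the probability that $\rho k/2$ of them have a different final status is $O(t^{-\vartheta})$. Hence $L^{2-\zeta}\le CL^{-\vartheta}(\log L)^{2\vartheta}$ for large $L$. ∎

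In the wedges, the frozen law can be found with no assumption on the relaxation.

**Theorem 2.** *Take parameters in $W_1\cup W_2$, and spatial bursts with $0<\delta<h/2$.*

*(a) For random initial conditions, the limiting state has $\rho>0$ and*

$$C^{-1}e^{-Cl}\le\sum_{k\ge l}P(k)\le Ce^{-l/C}.$$

*(b) For every $\zeta>2$ there is a translation-invariant ensemble of exponentially stable period-two states with $\sum_{k\ge l}P(k)\asymp l^{1-\zeta}$.*

*Proof.* Adjacent opposite signs in $S$ produce a jump of at least $1.7h/r>\delta$, and hence a burst. The states with constant $S$ are translation invariant, by uniqueness. So by Theorem 1(d) there is an $l_0$ such that a run of equal signs has no bursts farther than $l_0$ from its ends. A long run of length $l$ thus contains one laminar stretch of length between $l-2l_0$ and $l$. Its other stretches have length at most $l_0$.

For (b), take the stationary sequence $S$ whose runs alternate in sign and have independent lengths with probabilities proportional to $l^{-\zeta}$. It exists because the mean length is finite. The previous paragraph gives the claimed tail.

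For (a), the state lies in $B$ at a deterministic even time $t_0$. At that time $z_n$ depends only on the initial values within $t_0$ sites of $2n$. Suppose these values are close to those of $X^S$, where $S$ contains no $0$. Then cell $n$ is locked with sign $S_n$ at time $t_0$. The required closeness is independent of $S$ and $n$, because $T$ is 4-Lipschitz and the coordinates $z_n$ of $X^S$ stay $0.03\Delta$ away from the ends of $J_\pm$. All site values of $X^S$ lie in a fixed compact subset of $(\frac15,\frac45)$.

Consequently there is $p>0$ such that any prescribed word of $l$ signs is forced by an event of probability at least $p^{\,l+t_0}$. This event involves only the sites within $t_0$ of the word. The events forcing $+-$ at positions $t_0+2$ cells apart are independent, which gives $\rho>0$ and the upper bound. The word consisting of $l$ plus signs between two minus signs gives

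$$\sum_{k\ge l-2l_0}q(k)\ge p^{\,l+2+t_0}/(l_0+1),$$

which is the lower bound. ∎

Thus, in these wedges, the type of bifurcation does not determine a frozen exponent. A definite exponent does appear if a cell is called laminar when it behaves periodically in time, and lengths are collected throughout the evolution. Call cell $n$ a *temporal burst* at time $t$ if $|x_{2n}^{t+2}-x_{2n}^t|>\delta$. Let $q_t(l)$ and $\rho_t$ be the corresponding quantities at time $t$, and define

$$\bar P(l)=\frac{\sum_{t\ge0}q_t(l)}{\sum_{t\ge0}\rho_t}.$$

Superposing distributions with different scales is known to produce power laws, including the exponent 2 [11]. To prove such a law for the interacting lattice (1), we must control the rare cells that freeze late.

**Theorem 3.** *Take parameters in $W_2$, random initial conditions, and $0<\delta<h^3/60$. The limiting state is almost surely exponentially stable, and $\rho_t\le Ce^{-t/C}$. For $l,L\ge2$,*

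$$\bar P(l)\le C\,\frac{(\log l)^3}{l^2},\qquad\sum_l\min(l,L)\,\bar P(l)\asymp\log L .\tag{10}$$

*In particular, $\sup\{\zeta:\bar P(l)=O(l^{-\zeta})\}=2$.*

The second relation in (10) is the integrated form of an inverse-square law, and no other power satisfies it. The proof varies one coordinate monotonically, in the spirit of Wegner's estimate [12]. It also tracks the regularity of the evolving measure one coordinate at a time, an idea used for expanding maps in [13].

**Lemma 3.** *In $W_2$, let two states of $B$ differ only in $x_0$. If both orbits have $z_0\in J_0$ at times $0,2,\dots,2k$, then the initial difference is at most $(1+h^2)^{-k}$.*

*Proof.* In $W_2$ we have $Y_*\approx-5/18$, so $\kappa<0$ and $s=O(h^2)$. Along both orbits $w$ and $v$ are $O(h)$, and so $e=O(h^3)$. Mark the second orbit with a tilde, and put

$$p_n=1+w_n+\tilde w_n,\qquad g_n=-\kappa-s(v_n+\tilde v_n)=|\kappa|\,(1+O(h)).$$

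Then $0<g_n<h^2/9$. By (3), the differences satisfy exactly

$$\partial w'=-p\,\partial w+cA^*(g\,\partial v),\qquad\partial v'=g\,\partial v-QA(p\,\partial w).$$

These equations are solved by $\partial w_n=(-1)^{n+t}d_n$ and $\partial v_n=(-1)^{n+t}(d_n^+-d_{n+1}^-)$, where

$$(d_n^+)'=\tfrac Q2p_nd_n-g_nd_n^+,\qquad(d_n^-)'=\tfrac Q2p_nd_n-g_{n-1}d_n^-,$$

$$d_n'=p_nd_n-\tfrac c2\left[g_n(d_n^+-d_{n+1}^-)+g_{n-1}(d_n^--d_{n-1}^+)\right].$$

Order the orbits so that initially $d_0\ge0$. All the other variables start at zero.

The inequalities $0\le d_n^\pm\le d_n$, for all $n$, are preserved. Indeed, since $c\approx1$, $Q\approx\frac19$ and $p_n=1+O(h)$, they imply

$$d_n'\ge(p_n-h^2/8)\,d_n,\qquad0\le(d_n^\pm)'\le\tfrac Q2p_nd_n\le d_n' .$$

When $|w_0|,|\tilde w_0|\le h/4$, equation (3) gives

$$p_0p_0'=1+2h^2-w_0^2-\tilde w_0^2-(w_0+\tilde w_0)^2+O(h^3)\ge1+\tfrac{13}8h^2+O(h^3).$$

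Hence $d_0''\ge(1+h^2)d_0$ for small $h_0$. Initially $d_0=r|\partial x_0|$, and at time $2k$ we have $d_0\le h/2$. The claim follows. ∎

Before entering $B$, the orbit passes through the folds of the logistic maps. The next lemma shows that the folds cannot concentrate much probability on the thin sets of Lemma 3.

**Lemma 4.** *Let $\epsilon<\frac12$ and $\gamma<4$, and let $\nu_t$ be the law at time $t$ for random initial conditions. For each $t$ there are $C,\chi>0$ with the following property. If a Borel set meets every line parallel to the $x_0$ axis in a set of diameter at most $u\le1$, then its $\nu_t$-measure is at most $Cu^{\chi/2}$.*

*Proof.* Let $\tau_j^y$ translate coordinate $j$ by $y$, and let $\|\cdot\|$ be the total variation norm. Call a probability measure $\nu$ on $\mathbb R^{\mathbb Z}$ *regular* if, for some $C$ and $0<\chi\le1$,

$$\|\nu-\tau_j^y\nu\|\le C|y|^\chi\quad\text{for all }j\text{ and }y .$$

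The initial law is regular. For regular $\nu$, let $\nu^b$ be the average of $\tau_j^y\nu$ over $0\le y\le b$. Then $\|\nu-\nu^b\|\le Cb^\chi$. Moreover, $\nu^b$ is a mixture of uniform distributions on segments of length $b$ parallel to axis $j$.

First apply the local maps, viewed as polynomials on $\mathbb R$. The image of one such uniform distribution lies on a line parallel to axis $j$. Its density is a sum of at most two functions of the form $\text{const}\cdot b^{-1}(\mu_j/4-x)^{-1/2}$, each restricted to an interval. Translation by $y$ changes each of them by at most $C|y|^{1/2}/b$ in $L^1$. So the image of $\nu$ differs from its translate by at most $Cb^\chi+C|y|^{1/2}/b$. Choosing $b=|y|^{1/4}$ shows that the image is regular.

Next apply the linear coupling. Since $\epsilon<\frac12$, the Neumann series shows that its inverse is convolution with a geometrically decaying sequence $(k_i)$. Translating the image by $y$ in coordinate $j$ amounts to translating each coordinate $i$ of the preimage by $yk_{i-j}$. This changes the measure by at most $C\sum_i|yk_i|^\chi$. For finitely many coordinates that bound is the triangle inequality. The general case follows because total variation is lower semicontinuous under weak convergence.

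Thus every $\nu_t$ is regular. Smoothing in coordinate $0$ bounds the measure of the given set by $u/b+Cb^\chi$. Take $b=u^{1/2}$. ∎

*Proof of Theorem 3.* Choose an even $t_0\ge4$ as in Lemma 2. By Lemmas 3 and 4, a given cell remains in $J_0$ for $k$ double steps after $t_0$ with probability at most $Ce^{-k/C}$. A bound of the same form holds for the probability that it is not yet locked. Hence every cell locks almost surely, and the limit is stable by Theorem 1(c).

Suppose all cells within distance $D(k+1)$ of the origin are locked after $k$ double steps. This fails with probability at most $Cke^{-k/C}$. Apply (7) repeatedly to the orbit and its image under $F$. After $2k$ or $2k+1$ double steps, their difference at cell $0$ is at most $2.2(1-0.38\Delta)^k$. For large $k$, cell $0$ is then not a burst. The same argument starting from $t_0+1$ covers odd times. Hence $\rho_t\le Ce^{-t/C}$.

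For a lower bound, consider the two initial states with $v\equiv0$, $w_n=h$ for $n\ne0$, and $w_0=\pm h$. They differ only in $x_0$. Since $s$ and $\kappa$ are $O(h^2)$, equations (3), (4) and (6) give $w''=w+O(h^3)$ and $\xi''=O(h^3)$. Both states therefore lie in $B$ after two steps, with cell $0$ locked with opposite signs.

By continuity, there is an event of positive probability, involving only the sites $0<|i|\le t_0$, on which these two values of $x_0^0$ still give opposite locked signs at time $t_0$. On this event, for every even $t\ge t_0$, some intermediate value of $x_0^0$ gives $z_0^t=\frac12$. Since $T$ is 4-Lipschitz, $z_0^t\in[\frac14,0.85]$ on an interval of initial values of length at least $4^{-t}/C$. On that interval,

$$|x_0^{t+2}-x_0^t|\ge0.03\Delta h/r>\delta .$$

Thus $\rho_t\ge4^{-t}/C$ for even $t\ge t_0$.

Now sum (9) over $t$. The result is at most $\sum_t\min(1,L\rho_t)\le C\log L$. At time $t$, the statuses of cells spaced $t+3$ apart are independent. So the window contains a burst with probability at least $1-\exp[-\rho_tL/(t+3)]$. For large $L$, this exceeds $\frac12$ for every even $t$ between $t_0$ and $\frac12\log L$. This proves the second relation in (10).

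The same independence gives

$$q_t(l)\le\rho_t^2(1-\rho_t)^k\le k^{-2},\qquad k=\lfloor l/(t+3)\rfloor-1,$$

whenever $k\ge1$. For large $l$, use this bound for $t\le C\log l$, and use $q_t(l)\le\rho_t$ at later times. With $C$ large, the two ranges contribute $O(l^{-2}\log^3l)$ and $O(l^{-2})$. This proves the first relation in (10).

Finally, the first relation gives $\bar P(l)=O(l^{-\zeta})$ for every $\zeta<2$, and the second excludes this for every $\zeta>2$. ∎

The scope of these results is limited in three ways. First, we have not computed $h_0$, and the wedges lie away from the parameter values simulated in [3,4]. At those values only (9) and the Proposition apply. Second, Theorem 3 is proved only in $W_2$, because in $W_1$ the coefficient $g_n$ changes sign and the proof of Lemma 3 fails. Third, we have not treated sustained spatio-temporal chaos. The exponent 2 agrees with the range $1.9$–$2.2$ in [3] and the value $2.0$ in [4], but we do not claim that those measurements have the same origin.

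In summary, inhomogeneity allows a whole band of modes to double its period at one point of co-dimension two. On passing from that point into the wedge, a single attracting fixed point is replaced by $2^{N-1}$ stable cycles, which account for almost every orbit. This establishes purely spatial intermittency with temporal period two, for all lattice sizes. The laminar-length law then depends on the ensemble and on how the lengths are collected, as Table 2 shows. Recording the freezing times, and separating frozen histograms from accumulated ones, would distinguish these cases in simulations and experiments.

## References

1. Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).
2. H. Chaté and P. Manneville, Physica D **32**, 409 (1988).
3. A. Sharma and N. Gupte, *Intermittency in inhomogeneous coupled map lattices*, arXiv:chao-dyn/9904025.
4. A. Sharma and N. Gupte, Phys. Rev. E **66**, 036210 (2002); N. Gupte and Z. Jabeen, arXiv:nlin/0504022.
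5. Z. Jabeen and N. Gupte, arXiv:nlin/0604056 and arXiv:0810.2376.
6. K. Kaneko, Physica D **34**, 1 (1989).
7. J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987); R. S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).
8. J. Hesoun, P. Stehlík and J. Volek, *Characterization of spatial topological chaos for bistable lattice equation*, arXiv:2609.25868.
9. C. Danieli and S. Flach, *Progress on artificial flat band systems: classifying, perturbing, applying*, arXiv:2603.04248.
10. M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).
11. P. I. Hurtado, J. Marro and P. L. Garrido, arXiv:cond-mat/0404477; E. A. Jagla, arXiv:1010.5198.
12. F. Wegner, Z. Phys. B **44**, 9 (1981).
13. G. Keller and C. Liverani, Commun. Math. Phys. **262**, 33 (2006).

**TABLE 1**

| Point | $(\epsilon,\gamma)$ | Fixed point (even, odd) | Multipliers for every $\theta$ |
|---|---|---|---|
| $\Pi_1$ | $\approx(0.327,\ 2.704)$ | $(\approx0.686,\ 1/2)$ | $-1,\ 0$ |
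| $\Pi_2$ | $(1/4,\ 4)$ | $(2/3,\ 2/9)$ | $-1,\ 0$ |

**TABLE 2**

| Ensemble | Bursts | Region | Laminar lengths |
|---|---|---|---|
| Frozen, random start, relaxation $O(t^{-\vartheta})$ | Spatial | All parameters | Any power law has $\zeta\ge2+\vartheta$ |
| Frozen, random start | Spatial | $W_1\cup W_2$ | Exponential tail |
| Frozen, prescribed run lengths | Spatial | $W_1\cup W_2$ | Every $\zeta>2$ occurs |
| Accumulated over time, random start | Temporal | $W_2$ | $\zeta=2$, in the sense of (10) |

## Table Captions

1. **Table 1.** The two flat-band period-doubling points of (1) studied here.
2. **Table 2.** The laminar-length laws proved in the Proposition and in Theorems 2 and 3.
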